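# Tame Bushnell–Kutzko types are Yu's types: a short proof via Krasner's constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mayeux's theorem that the tame extended maximal simple types of Bushnell and Kutzko for $GL_N$ are exactly the types constructed by Yu, together with the step-by-step dictionary between the two constructions. The main point is that the critical exponent of a tame element is its Krasner constant.

## 1. Introduction

Let $F$ be a non-archimedean local field of residue characteristic $p$, let $V$ be a finite-dimensional $F$-vector space, and put $A=\operatorname{End}_F V$ and $G=A^\times$. Representations and characters are smooth and complex.

Bushnell and Kutzko [BK] induce supercuspidal representations of $G$ from extended maximal simple types $(\mathbf J,\Lambda)$, built from simple strata $[\mathfrak A,n,0,\beta]$. These objects are called *tame* if $F[\beta]/F$ is tamely ramified. Yu [Yu] induces supercuspidal representations from pairs $(K,\rho_d)$ built from twisted Levi sequences and generic characters. Both constructions descend from Howe's [Ho].

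**Theorem A** (Mayeux). *The tame extended maximal simple types in $G$ are exactly Yu's pairs $(K,\rho_d)$: the groups are equal and the representations are isomorphic. The tame maximal simple characters are exactly Yu's characters $\prod_i\hat\Phi_i$ of $K_+$.*

Yu's definition of $\rho_d$ requires $p$ odd, so this is understood whenever $\rho_d$ appears. Remark 6 treats $p=2$.

**Previous proofs.** Theorem A is [May, Corollary 11.1], and its explicit forms are [May, Theorems 9.3 and 10.8]. Yamamoto [Ya] and Mayeux–Yamamoto [MY] extended it to inner forms of $GL_N$, which we do not consider. The proof in [MY] follows the same plan as [May], and I know of no proof along other lines.

The proof in [May] starts from an approximation theorem of Bushnell and Henniart [BH, 3.1]. It shows that the derived strata are simple, using the structure theory of strata [BK, 1.2.8, 2.2.2, 2.2.3, 2.4.1]. It then relates minimal elements to generic elements through Howe's standard representatives. Finally it factorises simple characters and applies Yu's intertwining theorem [Yu, 14.2], a statement that fails for general reductive groups [Fi].

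**What is new.** The contribution is the proof. We show directly that a tame element $\beta$ satisfies

$$k_0(\beta,\mathfrak A)=\max\{v(\sigma\beta-\beta):\ \sigma\beta\neq\beta\},$$

where $\sigma\beta$ runs over the Galois conjugates of $\beta$. Yu's genericity is also a condition on the valuations of differences of conjugates. So the passage between defining sequences and generic elements, in both directions, reduces to the ultrametric inequality.

We do not use [BH], the structure theory of strata, standard representatives, or any intertwining theorem of Yu. The two directions, and the two cases distinguished in [May], are treated together. Everything we quote is listed in §2, and none of it compares the two constructions.

The dictionary itself, the idea of factorising simple characters, and the comparison of dimensions are Mayeux's. The averaging in Lemma 1 is a classical device in valuation theory (compare [Ax]). The formula for $k_0$ may be known to experts, but I have no reference for it.

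## 2. The two constructions

### Notation

Fix a character $\psi$ of $F$ that is trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$. For $c\in A$ put $\psi_c(1+x)=\psi(\operatorname{tr}(cx))$.

A *frame* $(E,\mathfrak A)$ consists of a tamely ramified field extension $E\subset A$ of $F$ and the hereditary order $\mathfrak A$ of a lattice chain $(\mathfrak p_E^j\mathcal L)_{j\in\mathbb Z}$, where $\mathcal L$ is an $\mathfrak o_E$-lattice in $V$. Equivalently, $E^\times$ normalises $\mathfrak A$ and $\mathfrak B=\mathfrak A\cap\operatorname{End}_EV$ is a maximal order. Thus $\mathfrak B\cong M_m(\mathfrak o_E)$, and the radical of $\mathfrak A$ is $\mathfrak P=\varpi\mathfrak A=\mathfrak A\varpi$ for any uniformiser $\varpi$ of $E$.

For $x\in A$ let $v(x)=\sup\{j:x\in\mathfrak P^j\}$. On $E$ this is the normalised valuation, and we also write $v$ for its extension to an algebraic closure of $E$. For $X\subset A$ and $t\in\mathbb R$ put

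$$X_t=\{x\in X:v(x)\ge t\},\qquad X_{t+}=\{x\in X:v(x)>t\}.$$

Let $\tilde E$ be the Galois closure of $E/F$ and let $\Gamma=\operatorname{Gal}(\tilde E/F)$. For a field $F\subset L\subset E$ put $\Gamma_L=\operatorname{Gal}(\tilde E/L)$ and $B^L=\operatorname{End}_LV$, with trace $\operatorname{tr}_L$ and determinant $\det_L$.

The space $V\otimes_F\tilde E$ is the sum of the eigenspaces $V_\sigma$ of $L$, for $\sigma\in\Gamma/\Gamma_L$, and $B^L\otimes_F\tilde E$ is the corresponding block diagonal algebra. Let $\operatorname{pr}_L:A\to B^L$ be the orthogonal projection for the trace form. Over $\tilde E$ it deletes the off-diagonal blocks.

Given a tower $E=E_0\supset\dots\supset E_d=F$, we write $\Gamma_i$, $B^i$, $\operatorname{pr}_i$ for the objects attached to $E_i$. We put $G^i=(B^i)^\times$, $G^i_t=1+B^i_t$ for $t>0$, and $G^i_{t+}=1+B^i_{t+}$ for $t\ge0$. Given also numbers $0<r_0<\dots<r_{d-1}$, we put

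$$r_{-1}=0,\qquad t_i=r_{i-1}/2\quad(0\le i\le d).$$

### Bushnell–Kutzko

**(BK1) Strata** [BK, 1.4.5, 1.5.5, 2.4.2]. Let $\beta\in E$, and let $\mathfrak B_\beta$ be its centraliser in $\mathfrak A$. If $\beta\in F$, put $k_0(\beta)=-\infty$. Otherwise $k_0(\beta)$ is the largest integer $k$ such that

$$\mathfrak N_k=\{x\in\mathfrak A:v(\beta x-x\beta)\ge k\}\not\subset\mathfrak B_\beta+\mathfrak P .$$

A tame maximal simple stratum $[\mathfrak A,n,0,\beta]$ is a frame together with an element $\beta$ such that $E=F[\beta]$, $n=-v(\beta)>0$ and $k_0(\beta)<0$. We call such a $\beta$ *simple*. As usual, level zero is included by also allowing $\beta=0$ when $E=F$.

A defining sequence of $\beta$ ends with an element minimal over $F$. If that element is not in $F$, we append the term $0$. We call the sequence *nested* if the fields generated by its terms decrease. Written out, a nested defining sequence is a sequence $\beta=\beta_0,\dots,\beta_d$ with $\beta_d\in F$ such that, for $i<d$,

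$$\begin{gathered}\beta_{i+1}\in F[\beta_i],\qquad v(\beta_i-\beta_{i+1})\ge k_0(\beta_i)>k_0(\beta_{i+1}),\\ \beta_{i+1}=0\ \text{ if }\ k_0(\beta_i)=v(\beta_i).\end{gathered}\tag{D}$$

We then use the tower notation with $E_i=F[\beta_i]$ and $r_i=-k_0(\beta_i)$ for $i<d$.

**(BK2) Simple characters** [BK, §§3.1–3.2]. The following objects can be computed from any defining sequence; we give the definitions for a nested one. Put $\mathfrak H(\beta_d)=\mathfrak J(\beta_d)=\mathfrak A$ and

$$\mathfrak H(\beta_i)=B^i_0+\mathfrak H(\beta_{i+1})_{t_{i+1}+},\qquad \mathfrak J(\beta_i)=B^i_0+\mathfrak J(\beta_{i+1})_{t_{i+1}}.$$

Let $H_i=1+\mathfrak H(\beta_i)_{t_i+}$. The set $\mathcal C_i=\mathcal C(\mathfrak A,\lfloor t_i\rfloor,\beta_i)$ of characters of $H_i$ is defined recursively.

If $\beta_d=0$, then $\mathcal C_d=\{1\}$. Otherwise $\mathcal C_d$ consists of the characters that factor through $\det$ and equal $\psi_{\beta_d}$ on $1+A_{(n/2)+}$. For $i<d$, a character $\theta$ of $H_i$ lies in $\mathcal C_i$ when:

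- (a) its restriction to $H_i\cap G^i$ factors through $\det_{E_i}$;
- (b) its restriction to $H_{i+1}$ lies in $\psi_{\beta_i-\beta_{i+1}}\,\mathcal C_{i+1}$;
- (c) it is invariant under the normaliser of $\mathfrak A$ in $G^i$ (this condition is omitted if $\beta_{i+1}=0$).

The simple characters of $\beta$ are the elements of $\mathcal C_0$. They are characters of $H^1=H_0$.

**(BK3) Types** [BK, 3.1.15, 5.1.1, 5.2.2]. Put $J^1=1+\mathfrak J(\beta)_{0+}$, $J^0=\mathfrak B^\times J^1$ and $\mathbf J=E^\times J^0$. Then $J^1$ is normal in $\mathbf J$, and $J^0/J^1=GL_m(k_E)$.

A simple character $\theta$ is contained in a unique irreducible representation $\eta$ of $J^1$, and $\dim\eta=[J^1:H^1]^{1/2}$. A *$\beta$-extension* is an extension $\kappa$ of $\eta$ to $J^0$ that is intertwined by all of $G^0$. Such extensions exist, and they are exactly the twists of any one of them by the characters $\chi\circ\det$ of $GL_m(k_E)$.

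An *extended maximal simple type over $\theta$* is an extension $\Lambda$ to $\mathbf J$ of some $\tau\otimes\kappa$, where $\tau$ is an irreducible cuspidal representation of $GL_m(k_E)$.

### Yu

We specialise [Yu, §§3, 4, 8, 9] to $G$. See also [Fi, §2] and [HM, §3].

**(Y1) Twisted Levi sequences.** The tame twisted Levi sequences $G^0\subsetneq\dots\subsetneq G^d=G$ with $Z(G^0)/Z(G)$ anisotropic are those attached to towers $E=E_0\supsetneq\dots\supsetneq E_d=F$ of tame extensions in $A$.

Indeed, over a splitting field a Levi subgroup has the form $\prod_j GL(V_j)$. So the commutant in $A$ of a twisted Levi subgroup is an étale algebra $L$, split by the same field, and the subgroup is $\operatorname{Aut}_LV$. Its centre $L^\times$ is anisotropic modulo $F^\times$ exactly when $L$ is a field. The converse is the block decomposition above.

**(Y2) The depth-zero datum.** This is a point $y$ in the building of $G^0$ and an irreducible representation $\rho$ of $K^0=G^0_{[y]}$, trivial on $G^0_{y,0+}$, whose compact induction to $G^0$ is irreducible and supercuspidal. The last condition is equivalent to $[y]$ being a vertex and $\rho|G^0_{y,0}$ being cuspidal ([MP, 6.6, 6.8]; see [Fi, §2.1]).

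In the lattice model of the building [BL], the vertices $[y]$ correspond to the frames $(E,\mathfrak A)$. The Moy–Prasad filtrations at $y$ are our $B^i_t$ and $G^i_t$, once all depths are multiplied by $e(E/F)$. We use this scaling from now on.

Thus $K^0=E^\times\mathfrak B^\times$. Since $E^\times$ is central in $K^0$, the permitted $\rho$ are the extensions to $K^0$ of the irreducible cuspidal representations of $GL_m(k_E)$. We call these $\rho$ *cuspidal*.

**(Y3) Generic characters.** The sequence $\vec\Phi=(\Phi_0,\dots,\Phi_d)$ consists of characters of $G^0,\dots,G^d$. For $i<d$ the character $\Phi_i$ has depth $r_i$, with $0<r_0<\dots<r_{d-1}$. The character $\Phi_d$ is trivial or has depth $r_d>r_{d-1}$.

For $i<d$, the character $\Phi_i$ must also be *$G^{i+1}$-generic*. This means that $\Phi_i(1+x)=\psi(X(x))$ for $x\in B^i_{r_i}$, where $X$ is a $G^i$-invariant linear form on $B^i$ such that

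$$v\big(X(d\alpha^\vee(1))\big)=-r_i$$

for every root $\alpha$ of $G^{i+1}$ that is not a root of $G^i$. This is Yu's condition GE1; his condition GE2 follows from it for general linear groups [Yu, 8.1]. Generic elements are read as invariant linear forms, as in [FKS, Remark 4.1.3].

**(Y4) Groups and characters.** Put

$$K_+=G^0_{0+}G^1_{t_1+}\cdots G^d_{t_d+},\qquad K_1=G^0_{0+}G^1_{t_1}\cdots G^d_{t_d},$$

and put ${}^\circ K=\mathfrak B^\times K_1$ and $K=K^0K_1$.

For $i<d$, Yu's character $\hat\Phi_i$ of $G^i_{0+}G^d_{t_{i+1}+}$ equals $\Phi_i$ on the first factor and $1+x\mapsto\Phi_i(1+\operatorname{pr}_ix)$ on the second. Put $\hat\Phi_d=\Phi_d$ and $\theta_{\vec\Phi}=\prod_i\hat\Phi_i|K_+$.

**(Y5) The representation** [Yu, §§4, 11], [Fi, §2.2]. One has $\rho_d=\rho\otimes\lambda$. Here $\rho$ is inflated through $K/K_1=K^0/G^0_{0+}$, and $\lambda$ is a representation of $K$, independent of $\rho$, built from Heisenberg–Weil representations. We use only two properties of $\lambda$: it is $\theta_{\vec\Phi}$-isotypic on $K_+$, and

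$$(\dim\lambda)^2=\prod_{i=1}^d\,[M^i_{t_i}:M^i_{t_i+}],\qquad M^i=B^i\cap\ker\operatorname{pr}_{i-1}.$$

The quotients $M^i_{t_i}/M^i_{t_i+}$ are Yu's symplectic spaces, written additively.

## 3. The dictionary

Fix a frame. A *generic sequence* is a tower $E=E_0\supsetneq\dots\supsetneq E_d=F$ with elements $c_i\in E_i$ such that, putting $r_i=-v(c_i)$:

- **(G1)** $0<r_0<\dots<r_{d-1}$, and either $c_d=0$ or $r_d>r_{d-1}$;
- **(G2)** $v(\sigma c_i-c_i)=-r_i$ for all $i<d$ and all $\sigma\in\Gamma_{i+1}\setminus\Gamma_i$.

Let $F\subset L\subset E$. An element $c\in L$ with $v(c)=-r<0$ *represents* a character $\Phi$ of $(B^L)^\times$ if $\Phi=\psi_c$ on $1+B^L_{(r/2)+}$. By convention, $0$ represents the trivial character and no other. A sequence $(c_i)$ represents $\vec\Phi$ if each $c_i\in E_i$ represents $\Phi_i$.

**Theorem B.**

1. *Every simple $\beta$ has a nested defining sequence. The formulas $\beta_i=c_i+\dots+c_d$ and $E_i=F[\beta_i]$ give a bijection between generic sequences and nested defining sequences of simple elements. Under it, $k_0(\beta_i)=v(c_i)$ for $i<d$.*
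2. *Every generic sequence represents some $\vec\Phi$, and every $\vec\Phi$ satisfying (Y3) is represented by some $(c_i)$. If $(c_i)$ represents $\vec\Phi$, then $(c_i)$ is generic if and only if $\vec\Phi$ satisfies (Y3), and each nontrivial $\Phi_i$ has depth $-v(c_i)$.*

*Now fix a generic sequence and put $\beta=c_0+\dots+c_d$.*

3. *We have $H^1=K_+$, $J^1=K_1$, $J^0={}^\circ K$ and $\mathbf J=K$.*
4. *The simple characters of $\beta$ are exactly the $\theta_{\vec\Phi}$ with $\vec\Phi$ represented by $(c_i)$.*
5. *For every such $\vec\Phi$, the restriction $\lambda|J^0$ is a $\beta$-extension. The map $\rho\mapsto\rho_d$ is a bijection, on isomorphism classes, from the cuspidal representations of $K^0$ to the extended maximal simple types over $\theta_{\vec\Phi}$. Its inverse is $\Lambda\mapsto\operatorname{Hom}_{J^1}(\lambda,\Lambda)$.*

**Theorem B implies Theorem A.** Start from tame data $\beta,\theta,\Lambda$. Part 1 gives a generic sequence. Part 4 gives $\vec\Phi$ with $\theta=\theta_{\vec\Phi}$, and $\vec\Phi$ satisfies (Y3) by part 2. Parts 3 and 5 give a cuspidal $\rho$ with $K=\mathbf J$ and $\rho_d\cong\Lambda$.

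Conversely, a Yu datum gives a frame and a tower by (Y1) and (Y2). Part 2 gives a generic sequence, and part 1 a simple $\beta$. By parts 3–5, $\theta_{\vec\Phi}$ is a simple character of $\beta$ and $(K,\rho_d)$ is an extended maximal simple type over it. ∎

Every choice of nested defining sequence, of factorisation $\vec\Phi$, and of representatives $c_i$ is allowed here. So Theorem B also contains [May, Theorems 9.3 and 10.8].

## 4. The critical exponent is Krasner's constant

For $\beta\in E$ put

$$\omega(\beta)=\max\{v(\sigma\beta-\beta):\sigma\in\Gamma,\ \sigma\beta\ne\beta\},$$

with $\omega(\beta)=-\infty$ for $\beta\in F$. If $\beta\notin F$, then clearly $\omega(\beta)\ge v(\beta)$.

**Lemma 1.** *Let $\beta\in E\setminus F$. There is an element $\gamma$ with $F[\gamma]\subsetneq F[\beta]$ and $v(\beta-\gamma)\ge\omega(\beta)>\omega(\gamma)$.*

*Proof.* By the ultrametric inequality, $\Delta=\{\sigma\in\Gamma:v(\sigma\beta-\beta)\ge\omega(\beta)\}$ is a group. It strictly contains $\Gamma_{F[\beta]}$, so its fixed field $L$ is a proper subfield of $F[\beta]$.

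Since $F[\beta]/L$ is tame, some $a\in\mathfrak o_{F[\beta]}$ has trace $1$ over $L$. Put $\gamma=\operatorname{Tr}_{F[\beta]/L}(a\beta)\in L$. Then

$$\gamma-\beta=\sum_{\sigma\in\Delta/\Gamma_{F[\beta]}}\sigma(a)\,(\sigma\beta-\beta)$$

has valuation at least $\omega(\beta)$. If $\sigma\gamma\ne\gamma$, then $\sigma\notin\Delta$, and so $v(\sigma\gamma-\gamma)=v(\sigma\beta-\beta)<\omega(\beta)$. ∎

**Lemma 2.** *Let $\beta\in E\setminus F$ and $L=F[\beta]$. For all $x\in A$,*

$$v(\operatorname{pr}_Lx)\ge v(x),\qquad v(x-\operatorname{pr}_Lx)\ge v(\beta x-x\beta)-\omega(\beta).$$

*Proof.* The ring $R=E\otimes_FE$ acts on $A$ by $(a\otimes b)x=axb$. View $R$ as an étale $E$-algebra through the second factor. Its $E$-homomorphisms to $\tilde E$ are the maps $f\mapsto f(\sigma)$, for $\sigma\in\Gamma/\Gamma_E$, given by $(a\otimes b)(\sigma)=\sigma(a)b$. An element of $R$ is determined by these values. We claim that

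$$v(fx)\ge v(x)+\min_\sigma v(f(\sigma))\qquad(f\in R,\ x\in A).\tag{1}$$

By tameness, $E=F[\zeta,\varpi]$, where $\zeta$ is a root of unity of order prime to $p$ and $\varpi$ is a uniformiser with $\varpi^{e(E/F)}\in\langle\zeta\rangle F^\times$. So $\zeta\otimes\zeta^{-1}$ and $\varpi\otimes\varpi^{-1}$ generate a finite group $Z\subset R^\times$ of order prime to $p$. This group acts on $A$ by conjugations that preserve $v$.

The group $Z$ spans $R$ over $E$, so its characters $z\mapsto z(\sigma)$ are pairwise distinct. Orthogonality of characters gives

$$f=\sum_{z\in Z}(1\otimes a_z)\,z,\qquad a_z=\frac{\operatorname{Tr}_{R/E}(fz^{-1})}{|Z|}=\frac1{|Z|}\sum_\sigma\frac{f(\sigma)}{z(\sigma)},$$

as one checks by evaluating at each $\sigma$. Since $v(a_z)\ge\min_\sigma v(f(\sigma))$, this proves (1).

Now let $\delta=\beta\otimes1-1\otimes\beta$, so that $\delta x=\beta x-x\beta$ and $\delta(\sigma)=\sigma\beta-\beta$. The ring $R$ is a product of fields. Let $f$ equal $\delta^{-1}$ in the factors where $\delta\neq0$, and $0$ in the others. Then $1-f\delta$ projects $A$ onto $\ker\delta$ along $\operatorname{im}\delta$, so it acts as $\operatorname{pr}_L$.

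The values of $1-f\delta$ are $0$ and $1$, and those of $f$ have valuation at least $-\omega(\beta)$. Apply (1) to $\operatorname{pr}_Lx=(1-f\delta)x$ and to $x-\operatorname{pr}_Lx=f(\delta x)$. ∎

**Proposition 3.** *For every $\beta\in E$ we have $k_0(\beta)=\omega(\beta)$.*

*Proof.* We may assume $\beta\notin F$. If $k>\omega(\beta)$, then $\mathfrak N_k\subset\mathfrak B_\beta+\mathfrak P$ by Lemma 2. Hence $k_0(\beta)\le\omega(\beta)$.

Take $\gamma$ as in Lemma 1 and put $k=v(\beta-\gamma)\ge\omega(\beta)$. Then $\mathfrak B_\beta\subsetneq\mathfrak B_\gamma\subset\mathfrak N_k$. If $\mathfrak N_k$ were contained in $\mathfrak B_\beta+\mathfrak P$, we would have $\mathfrak B_\gamma=\mathfrak B_\beta+\varpi\mathfrak B_\gamma$. This contradicts Nakayama's lemma over $\mathfrak o_E$. Hence $k_0(\beta)\ge k\ge\omega(\beta)$. ∎

## 5. Strata: proof of part 1

We use $k_0=\omega$ throughout this section.

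*Existence.* Given $\beta_i\notin F$, take $\beta_{i+1}=0$ if $k_0(\beta_i)=v(\beta_i)$, and otherwise take the element $\gamma$ given by Lemma 1 for $\beta_i$. Then (D) holds. The degrees decrease, so the process ends in $F$.

*From generic sequences to defining sequences.* Put $\beta_i=c_i+\dots+c_d\in E_i$. Any $\sigma\notin\Gamma_i$ lies in $\Gamma_{j+1}\setminus\Gamma_j$ for a unique $j\ge i$. By (G1) and (G2), the sum

$$\sigma\beta_i-\beta_i=\sum_{l=i}^{j}(\sigma c_l-c_l)$$

has valuation exactly $-r_j$. Hence $F[\beta_i]=E_i$, and $k_0(\beta_i)=-r_i=v(c_i)$ for $i<d$. Moreover $v(\beta_i)<-r_i$ unless $\beta_{i+1}=0$. So $\beta_0$ is simple and (D) holds.

*From defining sequences to generic sequences.* Assume (D). Put $c_i=\beta_i-\beta_{i+1}$ for $i<d$, and $c_d=\beta_d$. For $i<d$, choose $\sigma$ with $v(\sigma\beta_i-\beta_i)=k_0(\beta_i)$. Then

$$v(\sigma\beta_{i+1}-\beta_{i+1})\ge k_0(\beta_i)>k_0(\beta_{i+1}),$$

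so $\sigma$ fixes $\beta_{i+1}$. Thus $E_{i+1}\ne E_i$. For every $\sigma\in\Gamma_{i+1}\setminus\Gamma_i$ we have

$$k_0(\beta_i)\le v(c_i)\le v(\sigma c_i-c_i)=v(\sigma\beta_i-\beta_i)\le k_0(\beta_i).$$

Equality therefore holds throughout. This gives (G2) and $0<r_0<\dots<r_{d-1}$.

Finally, suppose $c_d\ne0$. If $d>0$, the last clause of (D) gives $v(\beta_{d-1})<k_0(\beta_{d-1})=v(c_{d-1})$, so $v(c_d)<-r_{d-1}$. If $d=0$, then $v(c_0)=v(\beta)<0$. This proves (G1). ∎

## 6. Generic characters: proof of part 2

Let $F\subset L\subset E$ and $B=B^L$. The characters of $B^\times$ are the $\phi\circ\det_L$, with $\phi$ a character of $L^\times$.

We have $\operatorname{tr}\mathfrak P\subset\mathfrak p_F$. On the other hand $\mathfrak B\subset B_0$, and $\operatorname{tr}\mathfrak B=\operatorname{Tr}_{E/F}\mathfrak o_E=\mathfrak o_F$. So for $a\in L$ and $j\in\mathbb Z$,

$$\psi\circ\operatorname{tr}\ \text{ is trivial on }aB_j\iff v(a)>-j.\tag{2}$$

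In particular, a character represented by $c\neq0$ has depth $-v(c)$. Part 2 now follows from the next two lemmas.

**Lemma 4.** *Every $c\in L$ with $v(c)<0$ represents a character of $B^\times$. Every character of $B^\times$ of positive depth is represented by some such $c$.*

*Proof.* Let $x\in B$ with $v(x)=j>0$, and let $\varpi_F$ be a uniformiser of $F$. Then $\varpi_F^{-j}x^{e(E/F)}$ lies in $\mathfrak A$, so it is integral over $\mathfrak o_F$. Hence all eigenvalues of $x$ have valuation at least $j$, and

$$v(\operatorname{tr}_Lx)\ge j,\qquad v\big({\det}_L(1+x)-1-\operatorname{tr}_Lx\big)\ge 2j.\tag{3}$$

By tameness, $\psi_L=\psi\circ\operatorname{Tr}_{L/F}$ is trivial on $\mathfrak p_L$ but not on $\mathfrak o_L$. Consider the following relation between a character $\phi$ of $L^\times$ and an element $c\in L$ with $v(c)=-r<0$:

$$\phi(1+u)=\psi_L(cu)\qquad\text{for all }u\in L_{(r/2)+}.$$

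The map $u\mapsto1+u$ identifies $L_{(r/2)+}/L_{r+}$ with the corresponding multiplicative quotient. So every such $c$ is related to some $\phi$. By additive duality, every $\phi$ that is nontrivial on $1+\mathfrak p_L$ is related to some $c$.

When the relation holds, (3) gives

$$\phi({\det}_L(1+x))=\psi_L(c\operatorname{tr}_Lx)=\psi_c(1+x)\qquad(x\in B_{(r/2)+}).$$

Thus $c$ represents $\phi\circ\det_L$. Finally, if $\phi\circ\det_L$ has positive depth, then $\phi$ is nontrivial on $1+\mathfrak p_L$, again by (3). ∎

**Lemma 5.** *Let $i<d$, and let $c\in E_i$ with $v(c)=-r<0$ represent a character $\Phi$ of $G^i$. Then $\Phi$ is $G^{i+1}$-generic if and only if $v(\sigma c-c)=-r$ for all $\sigma\in\Gamma_{i+1}\setminus\Gamma_i$.*

*Proof.* The invariant linear forms on $B^i$ are the forms $X(x)=\operatorname{tr}(c'x)$ with $c'$ in the centre $E_i$. By (2), such a form gives $\Phi$ on $G^i_r$ exactly when $v(c'-c)>-r$.

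Choose a basis of $V\otimes_F\tilde E$ adapted to the eigenspaces $V_\sigma$ of $E_i$. A root $\alpha$ of $G^{i+1}$ outside $G^i$ corresponds to a pair of basis vectors in $V_\sigma$ and $V_{\sigma'}$, where $\sigma$ and $\sigma'$ agree on $E_{i+1}$ but not on $E_i$. The diagonal matrix $d\alpha^\vee(1)$ has entries $1$ and $-1$ at these two places and $0$ elsewhere. Hence

$$X(d\alpha^\vee(1))=\sigma c'-\sigma'c'.$$

When $v(c'-c)>-r$, this has valuation $-r$ if and only if $\sigma c-\sigma'c$ does. Since $v$ is $\Gamma$-invariant, the lemma follows. ∎

## 7. Groups and simple characters

**Proof of part 3.** The $t_i$ increase, so descending induction in (BK2) gives

$$\mathfrak H(\beta_i)_{t_i+}=\sum_{j\ge i}B^j_{t_j+},\qquad \mathfrak J(\beta)_{0+}=B^0_{0+}+\sum_{j\ge1}B^j_{t_j}.\tag{4}$$

If $x\in B^j_{0+}$ and $I$ is an ideal of $B^j_0$, then $1+x+I=(1+x)(1+I)$. The algebras $B^j$ increase, so applying this for $j=d,d-1,\dots$ turns the sums into products:

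$$H_i=G^i_{t_i+}\cdots G^d_{t_d+},\qquad J^1=G^0_{0+}G^1_{t_1}\cdots G^d_{t_d}.$$

Thus $H^1=K_+$ and $J^1=K_1$. Multiplying the second equality by $\mathfrak B^\times$ and by $E^\times\mathfrak B^\times$ gives the other two. ∎

**Proof of part 4.** Suppose $c_i$ represents $\Phi_i$, with $i<d$. The projection $\operatorname{pr}_i$ preserves the filtration by Lemma 2, and $\operatorname{tr}(c_i\operatorname{pr}_ix)=\operatorname{tr}(c_ix)$. Hence

$$\hat\Phi_i=\Phi_i\ \text{ on }G^i_{0+},\qquad \hat\Phi_i=\psi_{c_i}\ \text{ on }G^d_{t_{i+1}+}.\tag{5}$$

The product formula for $H_i$ shows that $\hat\Phi_j$ is defined on $H_i$ for $j\ge i$. It also shows that, for $i<d$,

$$H_i=G^i_{t_i+}H_{i+1},\qquad H_i\cap G^i=G^i_{t_i+},\qquad G^i_{t_{i+1}+}\subset H_{i+1}\subset G^d_{t_{i+1}+}.\tag{6}$$

A character of $G^i_{t_i+}$ factors through $\det_{E_i}$ if and only if it extends to a character of $G^i$, because characters of open subgroups of $E_i^\times$ extend to $E_i^\times$.

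We prove by descending induction on $i$ that

$$\mathcal C_i=\big\{(\hat\Phi_i\cdots\hat\Phi_d)|H_i\ :\ c_j\text{ represents }\Phi_j\text{ for all }j\ge i\big\}.$$

For $i=d$ this is the definition of $\mathcal C_d$. Let $i<d$.

Consider a product on the right. On $G^i_{t_i+}$ it agrees with the character $\prod_{j\ge i}\Phi_j$ of $G^i$, so it satisfies (a). It satisfies (b) by (5), (6) and the induction hypothesis. An element of $G^i$ that normalises $\mathfrak A$ preserves $v$ and fixes $\Phi_j$ and $c_j$ for all $j\ge i$. So (c) holds by (5).

Conversely, let $\theta\in\mathcal C_i$. By (b) and induction, there are $\Phi_{i+1},\dots,\Phi_d$, represented by $c_{i+1},\dots,c_d$, such that the character

$$\xi=\theta\cdot(\hat\Phi_{i+1}\cdots\hat\Phi_d)^{-1}$$

of $H_i$ equals $\psi_{c_i}$ on $H_{i+1}$. By (a), the restriction of $\xi$ to $G^i_{t_i+}$ extends to a character $\Phi_i$ of $G^i$. By (6), $\Phi_i=\psi_{c_i}$ on $G^i_{t_{i+1}+}$, which says that $c_i$ represents $\Phi_i$. Then (5) and (6) give $\xi=\hat\Phi_i|H_i$.

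This completes the induction, and the case $i=0$ is part 4. ∎

## 8. Representations: proof of part 5

By Lemma 2, the decompositions $B^i=B^{i-1}\oplus M^i$ are compatible with the filtration. So (4) becomes

$$H^1-1=B^0_{0+}\oplus\bigoplus_{i=1}^dM^i_{t_i+},\qquad J^1-1=B^0_{0+}\oplus\bigoplus_{i=1}^dM^i_{t_i}.$$

An additive Haar measure on $A$ restricts to a Haar measure on $\mathfrak A^\times$. Therefore

$$[J^1:H^1]=\prod_{i=1}^d[M^i_{t_i}:M^i_{t_i+}]=(\dim\lambda)^2.$$

The restriction $\lambda|J^1$ contains the simple character $\theta_{\vec\Phi}$, so it contains the representation $\eta$ of (BK3). The dimensions agree, so $\lambda|J^1\cong\eta$.

Two extensions of $\eta$ to $J^0$ differ by a character of $J^0/J^1=GL_m(k_E)$. Since $p$ is odd, every such character factors through $\det$. By (BK3), every extension of $\eta$ to $J^0$ is therefore a $\beta$-extension. In particular $\lambda|J^0$ is one.

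Twisting by $\chi\circ\det$ preserves cuspidality. So the extended maximal simple types over $\theta_{\vec\Phi}$ are exactly the representations $\Lambda$ of $\mathbf J$ such that

$$\Lambda|J^0\cong\tau\otimes(\lambda|J^0)\quad\text{with $\tau$ irreducible and cuspidal.}\tag{7}$$

Since $\lambda|J^1$ is irreducible, Schur's lemma shows that $\rho\mapsto\rho\otimes\lambda$ is an equivalence from the representations of $\mathbf J/J^1=K^0/G^0_{0+}$ to the representations of $\mathbf J$ that are $\eta$-isotypic on $J^1$. Its inverse is $\operatorname{Hom}_{J^1}(\lambda,-)$. The same holds with $J^0$ in place of $\mathbf J$.

Hence every $\Lambda$ satisfying (7) is $\rho\otimes\lambda$ for a unique $\rho$, and $\rho\otimes\lambda$ satisfies (7) exactly when $\rho|J^0$ is irreducible and cuspidal. By (Y2), this is Yu's condition on $\rho$. This proves Theorem B, and with it Theorem A. ∎

**Remark 6 ($p=2$).** Parts 1–4 were proved for every $p$. In part 5, oddness was used only to know that characters of $GL_m(k_E)$ factor through $\det$, and this fails only for $GL_2(\mathbb F_2)$.

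So for $p=2$ both theorems hold with any representation $\lambda$ of $K$ that has the two properties in (Y5). When $GL_m(k_E)=GL_2(\mathbb F_2)$, one must also require that $G^0$ intertwine $\lambda|{}^\circ K$; this is the property that [May] takes from [Yu, 14.2]. Such a $\lambda$ always exists, because a $\beta$-extension is normalised by $\mathbf J$ and $\mathbf J/J^0$ is cyclic.

**Remark 7 (repeated groups).** Allowing $G^i=G^{i+1}$ in a Yu datum gives nothing new. Delete $G^i$ and replace $\Phi_{i+1}$ by $\Phi_i\Phi_{i+1}$. This preserves (Y3), the groups in (Y4), the character $\theta_{\vec\Phi}$, and the dimension in (Y5). So the proof of part 5 applies to the original $\lambda$.
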